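\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\Haus}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Smoothing $L^\infty$ metrics by a barrier argument]{A barrier proof of the smoothing theorem for $L^\infty$ metrics with nonnegative scalar curvature off a singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burkhardt-Guim proved that a metric on $\R^n$ which is $L^\infty$-close to the Euclidean metric, and is smooth with nonnegative scalar curvature off a set of finite $(n-\alpha)$-dimensional Minkowski content, $\alpha>2$, is smoothed by a Ricci-DeTurck flow with nonnegative scalar curvature. We give a short proof by comparing the scalar curvature with a sum of explicit barriers. The proof uses no heat kernel estimates and no integral estimates, and it requires only that the singular set have Hausdorff dimension at most $n-\alpha$.
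\end{abstract}
\maketitle

\section{Introduction}

If a metric has nonnegative scalar curvature away from a small singular set, one may hope to remove the singularities without creating any negative scalar curvature. Lee -- Tam \cite[Corollary 4.2]{LeeTam} did this for continuous metrics on closed manifolds, when the singular set has Minkowski codimension greater than two. There are also results under Morrey or Sobolev assumptions on the metric (\cite{LeeLiu}, \cite{LLS}). For metrics that are only bilipschitz to a smooth one, even an isolated singularity can obstruct smoothing, by examples of Cecchini -- Frenck -- Zeidler \cite{CFZ}. Burkhardt-Guim \cite{BG} showed that on $\R^n$ there is no obstruction in Minkowski codimension greater than two if the bilipschitz constant is close to $1$. Our aim is to give an elementary proof of her theorem.

Write $\delta$ for the Euclidean metric and $R(g)$ for the scalar curvature of $g$. We prove:

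\begin{theorem}\label{thm:main}
Given $n\geq 3$ and $\alpha>2$, there is $\bar\varepsilon=\bar\varepsilon(\alpha,n)>0$ with the following property.

Let $\Sing\subset\R^n$ have finite $(n-\alpha)$-dimensional Minkowski content or, more generally, Hausdorff dimension at most $n-\alpha$. Let $g$ be a measurable metric on $\R^n$ with $\|g-\delta\|_{L^\infty(\R^n)}<\bar\varepsilon$ which is smooth and satisfies $R(g)\geq 0$ on $\R^n\setminus\Sing$. Then there is a smooth Ricci-DeTurck flow $(g_t)_{t\in(0,\infty)}$ on $\R^n$, with background metric $\delta$, such that
\[
R(g_t)\geq 0\ \text{ for all } t>0
\qquad\text{and}\qquad
g_t\xrightarrow[t\searrow 0]{C^\infty_{\loc}(\R^n\setminus\Sing)} g .
\]
\end{theorem}

The Minkowski case is \cite[Theorems 1.1 and 1.2]{BG}. The Hausdorff case gives a positive answer to \cite[Question 2]{BG}; we are not aware of an earlier one. We do not use or reprove the other theorems of \cite{BG}, which concern finite singular sets and the $\beta$-weak condition.

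The flow is constructed by standard methods, and the difficulty lies in the sign of $R(g_t)$. We obtain the sign from the next statement, in which no bound on the curvature or on the derivatives of $g_t$ is assumed. Here $\Haus^s$ is $s$-dimensional Hausdorff measure.

\begin{theorem}\label{thm:removable}
Let $\Lambda\geq 1$ satisfy $s:=n\Lambda^{-2}-2>0$, and let $(g_t)_{t\in(0,T)}$ be a smooth Ricci-DeTurck flow on $\R^n$, with background metric $\delta$, such that $\Lambda^{-1}\delta\leq g_t\leq\Lambda\delta$. Let $\Sing\subset\R^n$ be closed with $\Haus^s(\Sing)=0$, and assume that
\begin{equation}\label{eq:initial}
\liminf_{(x,t)\to(y,0)}R(g_t)(x)\geq 0\qquad\text{for every } y\in\R^n\setminus\Sing .
\end{equation}
Then $R(g_t)\geq 0$ for all $t\in(0,T)$.
\end{theorem}

The idea is as follows. In Euclidean coordinates, the DeTurck vector field cancels the first order part of the Laplacian of $g_t$. As a result, $u=-\frac2nR(g_t)$ satisfies
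\[
\partial_tu-g^{ij}\partial_i\partial_ju+u^2\leq 0,
\]
and the coefficients here involve no derivatives of the metric. For each ball of radius $r$ we write down a supersolution which is infinite over the ball at time $0$, and is at most $Kr^st^{-1-s/2}$ once $t\geq 2r^2$. Sums of positive supersolutions are supersolutions. A cover of $\Sing$ by small balls of radii $r_i$ therefore gives $u\leq Kt^{-1-s/2}\sum r_i^s$, and this sum can be made as small as we like.

\begin{remark}
The proof in \cite{BG} first bounds $R(g_t)$ from below away from $\Sing$, using Gaussian heat kernel bounds and an iteration over dyadic times. It then integrates $R(g_t)$ against a second, backwards, heat kernel. The proof in \cite{LeeTam}, for continuous metrics, combines a local maximum principle for Ricci flows with curvature $O(1/t)$ and a growth estimate for the integral of the negative part of $R(g_t)$. Both arguments pass to the associated Ricci flow, need a bound $R(g_t)\geq -c/t$ with $c$ small, and estimate volumes of tubes around $\Sing$. Here one application of the classical maximum principle, on a bounded domain, replaces all of these steps.
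\end{remark}

\begin{remark}
The ingredients of our barrier are classical. Supersolutions that blow up on a boundary go back to Keller \cite{Keller} and Osserman \cite{Osserman}, and Chen \cite{Chen} used the quadratic term to localize lower scalar curvature bounds under Ricci flow. Summing supersolutions over a cover is a device from the theory of removable singularities; see Loewner -- Nirenberg \cite{LN}. Gaussians with a modified power of $t$ were used for nondivergence equations by Landis \cite{Landis}. For the model equation $\partial_tu-\Delta u+u^2=0$, removable initial singularities were studied by Brezis -- Friedman \cite{BF} and Baras -- Pierre \cite{BP}; see also \cite{MV}. Our contribution is the observation that these tools apply directly to the scalar curvature in the DeTurck gauge.
\end{remark}

Section \ref{sec:prelim} collects the facts we need about the flow and about barriers. In Section \ref{sec:ball} we construct the barrier for one ball, and in Section \ref{sec:sum} we deduce Theorems \ref{thm:removable} and \ref{thm:main}. Appendix \ref{app} gives the standard argument for smooth convergence off $\Sing$, so that apart from the usual evolution equations we quote only an existence theorem for smooth initial metrics.

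\section{Preliminaries}\label{sec:prelim}

Balls $B(x,r)$ are open. All balls, norms, and derivatives $\nabla$ are Euclidean. If $\Sing$ is not closed, then smoothness on $\R^n\setminus\Sing$ means smoothness on an open set containing $\R^n\setminus\Sing$. For $s>0$, the condition $\Haus^s(\Sing)=0$ says that $\Sing$ has countable covers by balls $B(x_i,r_i)$ with $\sum r_i^s$ arbitrarily small.

\begin{lemma}\label{lem:Minkowski}
If $\Sing$ has finite $(n-\alpha)$-dimensional Minkowski content, then $\Haus^s(\Sing)=0$ for every $s>\max\{n-\alpha,0\}$.
\end{lemma}
\begin{proof}
For small $r$, the $r$-neighborhood of $\Sing$ has volume $O(r^\alpha)$. A maximal $r$-separated subset of $\Sing$ thus has $N=O(r^{\alpha-n})$ points. The balls of radius $r$ about these points cover $\Sing$, and $Nr^s\to0$ as $r\to0$.
\end{proof}

\subsection{Ricci-DeTurck flow and the evolution of scalar curvature}

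The Ricci-DeTurck flow with background metric $\delta$ is the equation
\begin{equation}\label{eq:RDTF}
\partial_tg_t=-2\Ric(g_t)+\mathcal{L}_Vg_t,\qquad V^k=g^{ij}\Gamma_{ij}^k,
\end{equation}
where $g^{ij}$ and $\Gamma^k_{ij}$ are computed from $g_t$ in the standard coordinates. Set
\[
P:=\partial_t-g^{ij}\partial_i\partial_j .
\]
By \cite[Lemma 2.1]{Shi}, the components of $h=g_t-\delta$ satisfy
\begin{equation}\label{eq:h}
Ph=g_t^{-1}*g_t^{-1}*\nabla h*\nabla h,
\end{equation}
where the right side is a universal linear combination of contractions.

The first term in \eqref{eq:RDTF} contributes $\Delta_{g_t}R+2|\Ric|_{g_t}^2$ to $\partial_tR$ (see \cite[Section 2.5]{Topping}), and the Lie derivative contributes $V^k\partial_kR$. Since $\Delta_{g_t}R=g^{ij}\partial_i\partial_jR-V^k\partial_kR$, we get $PR=2|\Ric|^2_{g_t}\geq\frac2nR^2$. Hence
\begin{equation}\label{eq:u}
Pu+u^2\leq 0\qquad\text{for } u:=-\tfrac2nR(g_t).
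\end{equation}

We quote the following existence result of Schn\"urer -- Schulze -- Simon.

\begin{theorem}[{\cite[Theorem 4.5]{SSS}}]\label{thm:SSS}
For each $\sigma>0$ there is $\varepsilon(n,\sigma)>0$ such that every smooth metric $g$ on $\R^n$ with $|g-\delta|\leq\varepsilon$ is the initial value of a solution of \eqref{eq:RDTF} which is smooth on $\R^n\times[0,\infty)$ and satisfies $|g_t-\delta|\leq\sigma$.
\end{theorem}

Cutting off the singular set and passing to a limit yields the next lemma. The details are in Appendix \ref{app}.

\begin{lemma}\label{lem:flow}
For each $\Lambda>1$ there is $\varepsilon(n,\Lambda)>0$ with the following property. Let $\Sing\subset\R^n$ be closed, and let $g$ be a smooth metric on $\R^n\setminus\Sing$ with $|g-\delta|\leq\varepsilon$. Then \eqref{eq:RDTF} has a smooth solution on $\R^n\times(0,\infty)$ such that $\Lambda^{-1}\delta\leq g_t\leq\Lambda\delta$, and $g_t\to g$ in $C^\infty_{\loc}(\R^n\setminus\Sing)$ as $t\searrow0$.
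\end{lemma}

\subsection{Barriers}

We use the maximum principle in this form.

\begin{lemma}\label{lem:comparison}
Let $P$ be the operator of a flow on $\R^n\times(0,T)$, and let $\Omega\subset\R^n\times(0,T)$ be bounded and open. Let $u,W\in C^\infty(\Omega)$ satisfy $W>0$ and $Pu+u^2\leq PW+W^2$. If $\limsup(u-W)\leq0$ at each point of $\partial\Omega\cap\{t<T\}$, then $u\leq W$ on $\Omega$.
\end{lemma}
\begin{proof}
Suppose that $u-W=\theta>0$ at some $(x_0,t_0)\in\Omega$. The subset of $\Omega$ where $t\leq t_0$ and $u-W\geq\theta$ has no limit point on $\partial\Omega$, so it is compact. Thus $u-W$ attains a positive maximum on $\Omega\cap\{t\leq t_0\}$. At the maximum point, $0\leq P(u-W)\leq W^2-u^2<0$, which is absurd.
\end{proof}

Now fix $\Lambda\geq1$. Let $\mathcal A$ be the set of symmetric $n\times n$ matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. For $a\in\mathcal A$, put $P_a:=\partial_t-a^{ij}\partial_i\partial_j$.

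\begin{definition}
A \emph{barrier} on an open set $\Omega\subset\R^n\times(0,\infty)$ is a positive function $w\in C^\infty(\Omega)$ such that $P_aw+w^2\geq0$ on $\Omega$ for every $a\in\mathcal A$.
\end{definition}

If $\Lambda^{-1}\delta\leq g_t\leq\Lambda\delta$, then $(g^{ij})\in\mathcal A$ at each point, so every barrier satisfies $Pw+w^2\geq0$. A finite sum of barriers is a barrier on their common domain, because $(\sum w_i)^2\geq\sum w_i^2$. Also, if $w$ is a barrier, then so is $r^{-2}w\big((x-y)/r,\,t/r^2\big)$, for any $y\in\R^n$ and $r>0$.

\begin{lemma}\label{lem:KO}
Let $f\in C^\infty(\Omega)$ be positive, with $f$, $\partial_tf$, $\nabla f$, and $\nabla^2f$ bounded. Then $Kf^{-2}$ is a barrier on $\Omega$ for every sufficiently large constant $K$.
\end{lemma}
\begin{proof}
For $a\in\mathcal A$ we have
\[
P_a(Kf^{-2})+(Kf^{-2})^2=Kf^{-4}\big(K-2fP_af-6a^{ij}\partial_if\,\partial_jf\big),
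\]
and the last two terms in the parentheses are bounded, uniformly in $a$.
\end{proof}

Taking $f=1-|x|^2$ and rescaling, we find $K_0=K_0(n,\Lambda)$ such that, for every $\rho>0$,
\begin{equation}\label{eq:v}
v_\rho(x):=\frac{K_0\rho^2}{(\rho^2-|x|^2)^2}\quad\text{is a barrier on } B(0,\rho)\times(0,\infty).
\end{equation}

\section{Step 1: a barrier for one ball}\label{sec:ball}

\begin{lemma}\label{lem:ball}
Suppose that $s=n\Lambda^{-2}-2>0$. There is $K=K(n,\Lambda)$ such that, for each ball $B(y,r)$, there is a barrier $w$ on $\{t>0,\ |x-y|^2+t>r^2\}$ satisfying
\begin{enumerate}
\item $w(x,t)\to\infty$ as $|x-y|^2+t\searrow r^2$, and
\item $w(x,t)\leq Kr^st^{-1-s/2}$ whenever $t\geq 2r^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By translation and scaling we may take $y=0$ and $r=1$. Let
\[
\psi(x,t):=(1+t)^{-1-s/2}\exp\left(-\frac{|x|^2}{4\Lambda(1+t)}\right).
\]
Since $1+s/2=n/(2\Lambda^2)$, for every $a\in\mathcal A$ we have
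\begin{equation}\label{eq:psi}
\frac{P_a\psi}{\psi}=\frac{\tr a-n\Lambda^{-1}}{2\Lambda(1+t)}+\frac{\Lambda|x|^2-a^{ij}x_ix_j}{4\Lambda^2(1+t)^2}\geq0 .
\end{equation}
Fix a smooth function $\eta:\R\to[0,1]$ which vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and define
\[
w(x,t):=\frac{K\,\psi(x,t)}{\big[\eta(|x|^2+t)\big]^2}.
\]
Where $|x|^2+t>2$ we have $w=K\psi$, which is a barrier by \eqref{eq:psi}. Where $1<|x|^2+t<3$, write $w=Kf^{-2}$ with $f=\eta(|x|^2+t)\,\psi^{-1/2}$. This $f$ is smooth on the compact set $\{t\geq0,\ |x|^2+t\leq3\}$, so by Lemma \ref{lem:KO}, $w$ is a barrier in this region too if $K=K(n,\Lambda)$ is large. Properties (1) and (2) can be read off from the formula for $w$.
\end{proof}

\section{Step 2: summing over a cover of the singular set}\label{sec:sum}

\begin{proof}[Proof of Theorem \ref{thm:removable}]
We may assume $T<\infty$. Let $u=-\frac2nR(g_t)$. Fix $(x_0,t_0)\in\R^n\times(0,T)$, a radius $\rho>|x_0|$, and a number $0<\theta<(t_0/2)^{s/2}$. The set $\Sing\cap\overline{B(0,\rho)}$ is compact and $\Haus^s$-null, so it is covered by finitely many balls $B(x_i,r_i)$, $1\leq i\leq N$, with $\sum r_i^s<\theta$. In particular, $2r_i^2<t_0$ for each $i$.

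Let $w_i$ be the barrier for $B(x_i,r_i)$ from Lemma \ref{lem:ball}, and let $v_\rho$ be as in \eqref{eq:v}. Then $W:=v_\rho+\sum_iw_i$ is a barrier on the bounded open set
\[
\Omega:=\big\{(x,t)\in B(0,\rho)\times(0,T):\ |x-x_i|^2+t>r_i^2\ \text{ for } 1\leq i\leq N\big\},
\]
which contains $(x_0,t_0)$. By \eqref{eq:u}, $Pu+u^2\leq0\leq PW+W^2$ on $\Omega$.

Consider a point $(y,\tau)\in\partial\Omega$ with $\tau<T$.
\begin{itemize}
\item If $\tau>0$, then either $|y|=\rho$, or $|y-x_i|^2+\tau=r_i^2$ for some $i$. In both cases $W\to\infty$ at $(y,\tau)$, while $u$ is continuous there.
\item If $\tau=0$, then $|y|\leq\rho$ and $|y-x_i|\geq r_i$ for all $i$, so $y\notin\Sing$. By \eqref{eq:initial}, $\limsup u\leq0$ at $(y,0)$, while $W>0$.
\end{itemize}
Lemma \ref{lem:comparison} therefore applies, and with Lemma \ref{lem:ball}(2) it gives
\[
u(x_0,t_0)\leq W(x_0,t_0)\leq\frac{K_0\rho^2}{(\rho^2-|x_0|^2)^2}+K\theta\,t_0^{-1-s/2}.
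\]
Letting $\theta\to0$ and then $\rho\to\infty$, we obtain $u(x_0,t_0)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\alpha>2$ and $n\geq3$, we can fix $s=s(\alpha,n)$ with
\[
\max\{n-\alpha,0\}<s<n-2 .
\]
Put $\Lambda:=\sqrt{n/(s+2)}>1$, and let $\bar\varepsilon$ be the constant $\varepsilon(n,\Lambda)$ of Lemma \ref{lem:flow}.

Under either hypothesis on $\Sing$ we have $\Haus^s(\Sing)=0$; in the Minkowski case this is Lemma \ref{lem:Minkowski}. We may assume that $\Sing$ is closed. Indeed, $g$ is smooth on an open set $U\supset\R^n\setminus\Sing$, and $R(g)\geq0$ on $U$ by continuity since $\Sing$ has empty interior, so we may replace $\Sing$ by its subset $\R^n\setminus U$.

Lemma \ref{lem:flow} now provides a flow $(g_t)_{t>0}$ with $\Lambda^{-1}\delta\leq g_t\leq\Lambda\delta$ which converges to $g$ in $C^\infty_{\loc}(\R^n\setminus\Sing)$. This convergence implies \eqref{eq:initial}, so $R(g_t)\geq0$ for all $t>0$ by Theorem \ref{thm:removable}.
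\end{proof}

\appendix
\section{Derivative estimates up to the initial time}\label{app}

The estimates below are the Bernstein-type estimates of Shi \cite[Section 4]{Shi} and Simon \cite{Simon} (cf.\ \cite[Theorem 4.4]{SSS}), and the approximation is as in \cite[Section 2]{LeeTam}. Lemmas \ref{lem:comparison} and \ref{lem:KO} let us treat interior and initial points together.

\begin{proof}[Proof of Lemma \ref{lem:flow}]
We may assume $\Lambda\leq2$. Take $\sigma>0$ so small that $|h|\leq\sigma$ implies $\Lambda^{-1}\delta\leq\delta+h\leq\Lambda\delta$. Two further smallness conditions on $\sigma$, depending only on $n$, appear below. Let $\varepsilon=\varepsilon(n,\sigma)$ be given by Theorem \ref{thm:SSS}.

Choose cutoff functions $\chi_\ell\in C_c^\infty(\R^n\setminus\Sing;[0,1])$ such that each compact subset of $\R^n\setminus\Sing$ lies in $\{\chi_\ell=1\}$ for large $\ell$. Theorem \ref{thm:SSS} gives flows $\delta+h^\ell$, smooth on $\R^n\times[0,\infty)$, with $h^\ell(\cdot,0)=\chi_\ell\,(g-\delta)$ and $|h^\ell|\leq\sigma$. Let
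\[
Z:=\big(\R^n\times[0,\infty)\big)\setminus\big(\Sing\times\{0\}\big).
\]

\begin{claim}
For each $k\geq0$, $|\nabla^kh^\ell|$ is bounded on compact subsets of $Z$, uniformly in $\ell$.
\end{claim}

Granting the claim, \eqref{eq:h} also bounds all derivatives involving $t$. By Arzel\`a -- Ascoli, a subsequence of the flows converges in $C^\infty_{\loc}(Z)$. The limit solves \eqref{eq:RDTF}, lies between $\Lambda^{-1}\delta$ and $\Lambda\delta$, is smooth on $Z$, and equals $g$ at $t=0$. This proves the lemma.

We prove the claim by induction on $k$, the case $k=0$ being known. Drop the index $\ell$ and write $y_k:=|\nabla^kh|$. All constants below are independent of $\ell$. Differentiating \eqref{eq:h} gives
\[
|P\nabla^kh|\leq C(n,k)\sum y_{i_1}\cdots y_{i_p},
\]
where the sum is over $p\geq2$ and positive integers with $i_1+\dots+i_p=k+2$. The right side is at most $C(n)y_1^2$ for $k=0$, and at most $C(n)(y_1y_2+y_1^3)$ for $k=1$. For $k\geq2$ it is at most $C(1+y_k^2+y_{k+1})$ on any set where $y_1,\dots,y_{k-1}$ are bounded. Since $\Lambda\leq 2$, we have $P(y_k^2)\leq-y_{k+1}^2+2y_k|P\nabla^kh|$. So on such a set, Young's inequality yields
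\begin{equation}\label{eq:yk}
P(y_k^2)\leq-\tfrac12y_{k+1}^2+E_k,\qquad
E_k:=\begin{cases}0,&k=0,\\ C(n)y_1^4,&k=1,\\ C(1+y_k^3),&k\geq2,\end{cases}
\end{equation}
where for $k=0$ we have used that $y_0\leq\sigma$ is small.

Now let $k\geq1$, and assume the claim for all lower orders. Given $z_0\in Z$, choose $r>0$ such that
\[
\Omega:=\{z\in\R^n\times(0,\infty):|z-z_0|<r\}
\]
has closure in $Z$. Let $m>0$ be a bound for $y_{k-1}$ on $\Omega$, with $m=\sigma$ if $k=1$, and set
\[
F:=(512m^2+y_{k-1}^2)\,y_k^2 .
\]
The cross term in the product rule for $PF$ satisfies
\[
2\big|g^{ij}\partial_i(y_{k-1}^2)\,\partial_j(y_k^2)\big|\leq16\,m\,y_k^2\,y_{k+1}\leq\tfrac14y_k^4+256m^2y_{k+1}^2 .
\]
Together with \eqref{eq:yk} for $k-1$ and $k$, this shows that on $\Omega$
\[
PF\leq-\tfrac14y_k^4+E_{k-1}y_k^2+513m^2E_k\leq-\tfrac18y_k^4+C\leq-cF^2+C
\]
for some $c>0$. For $k=1$ the middle inequality holds once $513\sigma^2C(n)\leq\frac18$. For $k\geq2$ it follows from Young's inequality, as $E_{k-1}$ is bounded on $\Omega$.

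On $\overline\Omega\cap\{t=0\}$, $F$ is bounded uniformly in $\ell$, because $\chi_\ell=1$ near this set for all but finitely many $\ell$. Hence there is a constant $M>0$ such that $u:=cF$ satisfies $Pu+u^2\leq M^2$ on $\Omega$, and $u\leq M$ on $\overline\Omega\cap\{t=0\}$. By Lemma \ref{lem:KO}, for large $K$ the function
\[
W(z):=M+K\big(r^2-|z-z_0|^2\big)^{-2}
\]
satisfies $PW+W^2\geq M^2$ on $\Omega$. It exceeds $M$ and tends to infinity as $|z-z_0|\to r$, so $u\leq W$ by Lemma \ref{lem:comparison}. Since $F\geq512m^2y_k^2$, this bounds $y_k$ on $Z\cap\{|z-z_0|<r/2\}$, uniformly in $\ell$. The claim follows.
\end{proof}

\end{document}
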